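\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{X}{X}[section]
\theoremstyle{plain}
\newtheorem{theorem}[X]{Theorem}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{lemma}[X]{Lemma}
\newtheorem{corollary}[X]{Corollary}
\theoremstyle{definition}
\newtheorem{plain}[X]{}
\newtheorem{example}[X]{Example}
\newtheorem{remark}[X]{Remark}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
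\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{Conjugates of connected Shimura varieties:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milne and Suh determined the semisimple group attached to a conjugate of a
connected Shimura variety, and concluded that conjugation can change the
fundamental group. We prove their theorem without Kazhdan's theorem,
Langlands's conjugation conjecture, or abelian varieties. The conjugate is
uniformized by observing that it contains no rational curve, and its group is
recovered from the traces of the Hecke operators that have a fixed point.
\end{abstract}

An automorphism $\tau$ of the field $\bC$ carries a complex variety $V$ to a
variety $\tau V$ with the same \'etale fundamental group. Serre \cite{Se} found
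that the topological fundamental groups can nevertheless differ, and Milne and
Suh \cite{MS} showed that they do for many connected Shimura varieties (see
\cite{Ra,St} for later examples). Their main theorem describes the group
attached to $\tau V$: it is unchanged at the finite primes, and its forms at
the real primes are permuted by $\tau$. They derive this from Deligne's theorem
on Hodge classes \cite{De82} and from Langlands's conjugation conjecture, proved
by Borovoi and Milne \cite{Bo,Mi83}. The proof of that conjecture rests on the
theory of complex multiplication and on Kazhdan's theorem \cite{Ka} that
$\tau V$ is again an arithmetic quotient of a symmetric domain. Even in the
simplified account \cite{Mi84}, Kazhdan's theorem requires the construction of
a Bergman metric, a result on limit multiplicities, and Margulis's
arithmeticity theorem. Another proof of it is in \cite{NR}.

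We use none of these results. In their place are two observations. The first is
that $\tau V$ is still locally modelled on a compact hermitian symmetric space,
and the Hecke operators generate a Lie group of symmetries of its universal
covering. If this were anything but the group of the dual domain, or if the
covering were larger than that domain, we could draw a rational curve in
$\tau V$, and hence in $V$. The second is that a Hecke operator with a fixed
point on the conjugate has one on the original, and so has rational trace.
Having a fixed point holds on an open set of the Lie group, and linear algebra
then produces the group over the number field.

The framework is borrowed. The conjugate tower, the stabilizer of one of its
components, and the torus acting at a special point are Kazhdan's (see
\cite[\S1]{Mi84}). The flat bundle is the standard one of \cite{Ha,Mi88}; we
have not been able to consult \cite{NR}, and claim no priority over it for the
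idea of conjugating this bundle. Obtaining a rational structure from the trace
form goes back to Vinberg \cite{Vi}, and arguments like that of Lemma
\ref{dense} occur in \cite{BG}. The device of conjugating back by $\tau^{-1}$
is, as we recall, already in \cite{Mi83}.

The first section proves the theorem, and the second recovers the
nonhomeomorphic conjugates.\medskip

For the basic theory of Shimura varieties over $\bC$ we refer to
\cite[\S\S1--5]{ISV}. A superscript $+$ marks the identity component of a Lie
group. As in \cite{MS}, $\approx$ is an isomorphism and $\simeq$ a canonical
one.

\section{The conjugate of a connected Shimura variety}

\begin{plain}\label{setup}
Fix a totally real number field $F$, with ring of finite ad\`eles $\bA$. The
letters $u,v$ denote real primes, regarded as embeddings $F\to\bR$, and $w$
denotes a finite prime. We abbreviate $\tau\circ v$ to $\tau v$. For a group $H$
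over $F$, put $H_*=\Res_{F/\bQ}H$ and $H_v=H\otimes_{F,v}\bR$.

A \emph{pair} $(H,X)$ consists of a semisimple group $H$ over $F$, a hermitian
symmetric domain $X$, and a surjection $H_*(\bR)^+\to\Hol(X)^+$ with compact
kernel. A variety is \emph{of type} $(H,X)$ if it is $\Gamma\backslash X$ for a
torsion-free arithmetic subgroup $\Gamma$ of
$H^\ad(F)^+=H^\ad(F)\cap H^\ad_*(\bR)^+$ whose inverse image in $H(F)$ is a
congruence subgroup.
\end{plain}

\begin{theorem}[{\cite[Theorem 1.3]{MS}}]\label{main}
Let $V$ be a variety of type $(H,X)$, with $H$ simply connected, and let
$\tau\in\Aut(\bC)$. Then $\tau V$ is of type $(H',X')$ for a simply connected
group $H'$ over $F$ with
\begin{equation}\label{local}
H'_{\tau v}\approx H_v\ \text{ for all real }v,\qquad
H'_{F_w}\simeq H_{F_w}\ \text{ for all finite }w.
\end{equation}
The isomorphisms at the finite primes identify $H'(\bA)$ with $H(\bA)$, and
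\[
\tau\bigl((H(F)\cap K)\backslash X\bigr)\simeq (H'(F)\cap K)\backslash X'
\]
for all sufficiently small compact open subgroups $K$ of $H(\bA)$.
\end{theorem}

\begin{remark}\label{index}
The condition at the real primes is the one reached at the end of the proof in
\cite{MS}. In the statement printed there the two subscripts are interchanged,
which has the effect of replacing $\tau$ by $\tau^{-1}$; Example \ref{cubic}
shows that \eqref{local} is the correct reading. The isomorphisms at the finite
primes depend only on a component of the conjugate tower, which is determined
by a special point of $X$, the choice also made in \cite{MS}.
\end{remark}

The remainder of this section is devoted to the proof.

\subsection{Preliminaries}

Besides strong and real approximation \cite[4.16, 5.4]{ISV} and the
connectedness of $H_*(\bR)$ for simply connected $H$, we use the following
standard facts. None of them concerns conjugation.

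\begin{plain}\label{borel}
The quotient of a hermitian symmetric domain by a torsion-free arithmetic group
is a quasi-projective variety, and every holomorphic map to it from a smooth
quasi-projective variety is regular (Baily--Borel, Borel;
\cite[3.12, 3.14]{ISV}).
\end{plain}

\begin{plain}\label{flat}
On a smooth complex variety, analytification is an equivalence from algebraic
flat bundles with regular singularities to analytic flat bundles
\cite[II, 5.9]{De70}. For a polarized variation of integral Hodge structures
on a smooth quasi-projective variety, the Hodge filtration is algebraic for
this structure \cite[4.13]{Sc}.
\end{plain}

\begin{plain}\label{isom}
The isometries of a connected Riemannian manifold, complete or not, form a Lie
group, and its orbit maps are proper (\cite[II, \S1]{Ko}; see also
\cite[2.5]{Mi84}).
\end{plain}

\begin{plain}\label{hsd}
(See \cite{Wo}.) Let $G$ be a complex adjoint semisimple group, and let $Q$ be a
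parabolic subgroup that has abelian unipotent radical and contains no simple
factor of $G$. Put $\check X=G/Q$. A maximal torus of $Q$, with maximal compact
subgroup $T_c$, gives a grading $\fg=\fg^{-1}\oplus\fg^0\oplus\fg^1$ with
$\Lie Q=\fg^0\oplus\fg^1$ and $\fg^0=[\fg^{-1},\fg^1]$. Let
$\fl\supset\Lie T_c$ be a real form of $\fg$ whose noncompact roots are exactly
those in $\fg^{\pm1}$, and let $L\subset G$ be the corresponding connected
group. The $L$-orbit $X$ of the base point is open in $\check X$ and is a
hermitian symmetric domain. Every domain has such a \emph{Borel embedding}, and
is determined up to isomorphism by the Dynkin diagram of $G$ with the nodes
that define $Q$. The group $L$ is both $\Hol(X)^+$ and the stabilizer of $X$ in
$G$.

Let $\Delta\subset\bP^1$ be the unit disc. The \emph{polydisc theorem} provides
a homomorphism $\SL_2(\bC)^r\to G$ carrying $\SU(1,1)^r$ into $L$, and an
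equivariant embedding $(\bP^1)^r\subset\check X$, such that $X=C\cdot\Delta^r$
for a compact subgroup $C$ of $L$.
\end{plain}

\begin{plain}\label{zar}
Taking the Zariski closure of a set of rational points commutes with extension
of the base field. Applied to a graph, this shows that a homomorphism between
$F$-groups, given over an extension of $F$, is defined over $F$ if it carries a
Zariski dense set of $F$-points to $F$-points.
\end{plain}

\begin{lemma}\label{dense}
Let $\rho\colon\Lambda\to L$ be a homomorphism with dense image in a connected
Lie group, and write $\Lambda(U)=\rho^{-1}(U)$.
\begin{enumerate}
\item[\rm(a)] For every neighbourhood $N$ of $1$, the set $\Lambda(N)$ generates
$\Lambda$.
\item[\rm(b)] If $\Lambda\to Z(k)$ is a homomorphism with Zariski dense image in
an algebraic group $Z$ over a field $k$, then $\Lambda(U)$ has Zariski dense
image for every nonempty open $U\subset L$.
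\end{enumerate}
\end{lemma}

\begin{proof}
(a) The subgroup generated by $\Lambda(N)$ has dense image in $L$, because $L$
is connected. Every element of $\Lambda$ therefore differs from an element of
this subgroup by an element of $\Lambda(N)$.

(b) Among the symmetric neighbourhoods $N$ of $1$, choose one for which the
Zariski closure $Z_0$ of the image of $\Lambda(N)$ is minimal. A symmetric
neighbourhood $N_1$ with $N_1N_1\subset N$ gives the same closure, and so
$Z_0Z_0\subset Z_0$. By (a), $Z_0=Z$. Finally, $\Lambda(U)$ contains a translate
of some $\Lambda(N)$.
\end{proof}

\subsection{Uniformization in the absence of rational curves}

\begin{proposition}\label{unif}
Let $\check X=G/Q$ be as in \textup{(\ref{hsd})}, let $M$ be a connected complex
manifold, and let $D\colon M\to\check X$ be a local isomorphism. Suppose that a
group $\Lambda$ acts holomorphically on $M$, that $D$ is equivariant for a
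homomorphism $\rho\colon\Lambda\to G$, and that
\begin{enumerate}
\item[\rm(a)] every holomorphic map $\bP^1\to M$ is constant;
\item[\rm(b)] every complex subspace of $\fg$ stable under $\rho(\Lambda)$ is an
ideal;
\item[\rm(c)] for some $m\in M$, with stabilizer $\Lambda_m$, the closure of
$\rho(\Lambda_m)$ contains the maximal compact subgroup $T_c$ of a maximal torus
of $G$.
\end{enumerate}
Then $D$ is an isomorphism onto a Borel embedded domain $X\subset\check X$, and
$\rho(\Lambda)$ is a dense subgroup of $\Hol(X)^+$.
\end{proposition}

\begin{proof}
We may take $Q$ to be the stabilizer of $D(m)$, so that $T_c\subset Q$.

\emph{Step 1: a Lie group acting on $M$.} The manifold
\[
\hat M=\{(z,g)\in M\times G\mid D(z)=gD(m)\}
\]
is a principal $Q$-bundle over $M$, hence connected, and $\hat M\to G$ is a local
isomorphism. Pull back a left invariant Riemannian metric from $G$. Then
$\Lambda$ acts by the isometries $(z,g)\mapsto(\lambda z,\rho(\lambda)g)$. Let
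$\bar\Lambda$ be the closure of its image in the Lie group of all isometries
(\ref{isom}). Like those of $\Lambda$, the elements of $\bar\Lambda$ commute with
$Q$ and cover left translations of $G$. So $\bar\Lambda$ acts on $M$, and $\rho$
extends to a continuous homomorphism $\bar\Lambda\to G$ for which $D$ is
equivariant; in particular the action is holomorphic. The kernel of this
homomorphism is discrete, because the fibres of $\hat M\to G$ are. We identify
$\Lie\bar\Lambda$ with its image $\fl\subset\fg$.

An element $\lambda\in\Lambda_m$ sends $(m,1)$ to $(m,\rho(\lambda))$. The orbit
map of $(m,1)$ is proper, so (c) shows that $T_c$ is the image of a compact
subgroup of $\bar\Lambda$. Hence $\Lie T_c\subset\fl$.

\emph{Step 2: the Lie algebra $\fl$.} For a root $\alpha$ in $\fg^{-1}$, let
$\fs_\alpha\approx\mathfrak{sl}_2(\bC)$ be generated by the root spaces of
$\pm\alpha$. The orbit of $D(m)$ under the corresponding $\SL_2(\bC)$ is a copy
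of $\bP^1$, on which every compact form of $\SL_2(\bC)$ is transitive. We claim
that \emph{$\fl$ contains no compact form of $\fs_\alpha$}. Otherwise we obtain a
homomorphism $\SU(2)\to\bar\Lambda$, and the $\SU(2)$-orbit of $m$ is a covering
of this $\bP^1$. The covering is trivial, so $D$ has a section over $\bP^1$. The
section is holomorphic, contrary to (a).

By (b), both $\fl+i\fl$ and $\fl\cap i\fl$ are ideals. The first contains a
Cartan subalgebra, and so is $\fg$. The second is zero by the claim, since every
simple ideal contains some $\fs_\alpha$. Thus $\fl$ is a real form of $\fg$
containing $\Lie T_c$, and by the claim again the roots in $\fg^{\pm1}$ are
noncompact. The Cartan involution that fixes $\Lie T_c$ is therefore $-1$ on
$\fg^{\pm1}$, and so is $+1$ on $\fg^0=[\fg^{-1},\fg^1]$. By (\ref{hsd}), the
orbit $X$ of $D(m)$ under $L=\rho(\bar\Lambda^+)$ is a Borel embedded domain.

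The orbit $\bar\Lambda^+m$ is open in $M$ and is a covering of the simply
connected manifold $X$. It is therefore the image of an equivariant section
$s\colon X\to M$ of $D$. The kernel of $\bar\Lambda^+\to L$ acts trivially on
$s(X)$, hence on $M$, and so $L$ acts on $M$.

\emph{Step 3: $s(X)=M$.} If not, there are points $x_n\in X$ such that $s(x_n)$
tends to a point $z\notin s(X)$. Then $x_n$ tends to $b=D(z)$, and $b\notin X$.
Since $X=C\cdot\Delta^r$ with $C$ compact, we may pass to a subsequence and
translate by elements of $C$ so as to have $x_n\in\Delta^r$. Then
$b=(b_1,\dots,b_r)$ lies on the boundary of $\Delta^r$, say with $|b_1|=1$.

The local inverse $s_1$ of $D$ that sends $b$ to $z$ is defined on a product
$O_1\times\dots\times O_r$ of small round discs centred at the $b_j$. It agrees
with $s$ at $x_n$ for large $n$, and hence on the connected set
$\prod(O_j\cap\Delta)$. Fix $c_j\in O_j\cap\Delta$ for $j>1$, and restrict to the
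curve $\bP^1\times\{(c_2,\dots,c_r)\}$, on which the first factor $\SU(1,1)$
acts. We now have a section $s_1$ of $D$ over $O_1\subset\bP^1$ that agrees with
the equivariant section $s$ on $O_1\cap\Delta$.

Let $g\in\SU(1,1)$ be a high power of a parabolic element fixing $b_1$, so that
the closed discs $\bP^1\smallsetminus O_1$ and $\bP^1\smallsetminus gO_1$ are
disjoint. The section $gs_1g^{-1}$ over $gO_1$ agrees with $s$ on
$gO_1\cap\Delta$. The annulus $O_1\cap gO_1$ is connected, and it meets $\Delta$
because it contains $b_1$. Hence $s_1$ and $gs_1g^{-1}$ agree on it, and glue to
a section of $D$ over $\bP^1$. This contradicts (a).

Thus $D$ maps $M$ isomorphically onto $X$. The group $\rho(\Lambda)$ stabilizes
$X$, so it lies in $L$, and its closure contains $\rho(\bar\Lambda^+)=L$.
\end{proof}

\subsection{The conjugate tower}

Until \S\ref{end} we assume that $H$ is simply connected and absolutely almost
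simple, and that the set $I$ of real primes at which it is noncompact is not
empty. Thus $X=\prod_{v\in I}X_v$.

\begin{plain}\label{tower}
Give $H(\bA)$ the discrete topology, and let it act on the complex manifold
\[
S=S(H,X)=H(F)\backslash\bigl(X\times H(\bA)\bigr)
\quad\text{by}\quad g[x,a]=[x,ag^{-1}].
\]
Let $K$ run over the subgroups of $H(\bA)$ that are compact and open in the
ad\`elic topology and have $H(F)\cap K$ torsion-free. By strong approximation,
$K$ acts freely on $S$ with quotient the connected variety
$S_K=(H(F)\cap K)\backslash X$, and $S=\varprojlim S_K$ as a set. The transition
maps and the maps $g\colon S_K\to S_{gKg^{-1}}$ are regular (\ref{borel}).

Therefore $H(\bA)$ acts on $\tau S=\varprojlim(\tau S_K)(\bC)$, and $\tau$ defines
an equivariant bijection of sets $S\to\tau S$. We give $\tau S$ the complex
structure for which each $\tau S\to\tau S_K$ is a covering with group $K$.

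Choose a special point $o\in X$, that is, one fixed by $T_*(\bR)$ for a maximal
torus $T$ of $H$ \cite[13.3]{ISV}. The group $T_*(\bR)$ is compact. Let $Y$ be
the connected component of $\tau S$ through $y=\tau[o,1]$, and let
$\Lambda\subset H(\bA)$ be the stabilizer of $Y$. Since $\tau S_K$ is connected,
every $K$ permutes the components transitively. Hence $\Lambda$ is dense in
$H(\bA)$ for the ad\`elic topology, and
\[
\tau S_K=(\Lambda\cap K)\backslash Y .
\]
The group $T(F)$ fixes $y$, and so lies in $\Lambda$.
\end{plain}

\begin{plain}\label{bundle}
Put $\fg_v=\Lie(H)\otimes_{F,v}\bC$ and $\fg=\bigoplus_{v\in I}\fg_v$, and let $G$
be the adjoint group of $\fg$. The Borel embedding sends $x\in X$ to a parabolic
subalgebra $\fq_x\subset\fg$, consisting of the vector fields that vanish at $x$.
On $S$ we have an $H(\bA)$-equivariant flat bundle of Lie algebras
\[
\cE=\bigoplus_{v\in I}\cE_v=H(F)\backslash\bigl(X\times H(\bA)\times\fg\bigr),
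\]
with a subbundle $\cF$ whose fibres are the $\fq_x$. On $S_K$, the bundle $\cE$ is
a flat direct summand of the polarized variation of Hodge structures with fibre
$\Lie(H_*)$, and $\cF$ is its intersection with the $0$th step of the Hodge
filtration. By (\ref{flat}), the $\cE_v$, the bracket, the connection, $\cF$, and
the Hecke action are all algebraic, and can be conjugated by $\tau$. Regularity
of a connection is an algebraic condition, so $\tau\cE$ has regular
singularities.

The fibre of $\tau\cE$ at $y$ is
\begin{equation}\label{fibre}
\fg'=\bigoplus_{v\in I}\fg'_v,\qquad
\fg'_v=\fg_v\otimes_{\bC,\tau}\bC=\Lie(H)\otimes_{F,\tau v}\bC .
\end{equation}
Let $G'$ be its adjoint group, and let $\check X'$ be the variety of conjugates
of the parabolic subalgebra $\tau\fq_o\subset\fg'$.
\end{plain}

\begin{proposition}\label{domain}
The manifold $Y$ is isomorphic to a Borel embedded domain
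$X'=\prod_{v\in I}X'_v\subset\check X'$ with $X'_v\approx X_v$. The group
$\Lambda$ acts on it through a homomorphism $\rho\colon\Lambda\to L=\Hol(X')^+$
with dense image, and the action of $\rho(\Lambda)$ on $\fg'$ is that of
$\Lambda$ on the flat sections of $\tau\cE$ over $Y$.
\end{proposition}

\begin{proof}
Let $M$ be the universal covering of $Y$, let $m\in M$ lie over $y$, and let
$\tilde\Lambda$ be the extension of $\Lambda$ by $\pi_1(Y)$ that acts on $M$. The
space of flat sections of $\tau\cE$ over $M$ is $\fg'$, and so we have a
homomorphism $\rho\colon\tilde\Lambda\to\Aut(\fg')$. It takes values in $G'$.
Indeed, the variety of Lie algebra isomorphisms from $\fg$ to the fibres of $\cE$
over $S_K$ has a connected component that is a principal $G$-bundle, namely that
defined by the inner automorphisms, and the Hecke operators respect these
components. The conjugate is a principal $G'$-bundle preserved by the Hecke
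operators and, being a component, by parallel transport.

The fibres of $\tau\cF$ define an equivariant holomorphic map
$D\colon M\to\check X'$. Its derivative is the map from the tangent bundle to
$\Hom(\tau\cF,\tau\cE/\tau\cF)$ given by the connection. This is injective,
because the corresponding map on $S_K$ is. As $\dim M=\dim\check X'$, the map $D$
is a local isomorphism. We check the hypotheses of Proposition \ref{unif} for
$\tilde\Lambda$.

(a) A nonconstant holomorphic map $\bP^1\to M$ gives a nonconstant regular map
$\bP^1\to\tau S_K$, and hence one $\bP^1\to S_K$. The latter lifts to the bounded
domain $X$, which is impossible.

(b) The group $\tilde\Lambda$ contains $\pi_1(\tau S_K)$, so a stable subspace of
$\fg'$ defines a flat subbundle of $\tau\cE$ on $\tau S_K$. By (\ref{flat}) this is
algebraic, and so is the conjugate of a flat subbundle of $\cE$. That subbundle
is a sum of some of the $\cE_v$, because $H(F)\cap K$ is dense in $K$ and
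therefore Zariski dense in $H_*$.

(c) The group $T(F)$ lifts to the stabilizer of $m$, and acts on \eqref{fibre}
through the embeddings $\tau v$. By real approximation it is dense in the compact
torus $\prod_{v\in I}T_{\tau v}(\bR)$, whose image in $G'$ is the maximal compact
subgroup of a maximal torus.

Therefore $M$ is a Borel embedded domain $X'$, and $\rho(\tilde\Lambda)$ is dense
in $L$. The discrete subgroup $\pi_1(Y)$ of $L$ is normalized by a dense
subgroup, so it is central, and hence trivial. Thus $Y=M$. Conjugation by $\tau$
does not change the marked Dynkin diagram of a parabolic subalgebra, and so
$X'_v\approx X_v$.
\end{proof}

\subsection{Traces and the group $H'$}

Let $U\subset L$ be the set of conjugates of the regular elements of a maximal
compact torus. It is open and nonempty, and each of its elements has a fixed
point in $X'$.

Let $\lambda\in\Lambda(U)=\rho^{-1}(U)$. Then $\lambda$ fixes a point $\tau[x,a]$
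of $Y$, and therefore fixes the point $[x,a]$ of $S$. This says that
\begin{equation}\label{fixed}
\lambda=a^{-1}\gamma a\quad\text{for some $\gamma\in H(F)$ with $\gamma x=x$.}
\end{equation}
In particular, the trace of $\lambda$ on any representation of $H$, which is a
priori an ad\`ele, lies in $F$. Moreover, $\lambda$ acts on the fibre of $\cE_v$
at $[x,a]$ as $\Ad\gamma$ acts on $\fg_v$. On conjugating, we find that
\begin{equation}\label{trace}
\tr\bigl(\rho(\lambda)\mid\fg'_v\bigr)=\tau v(\tr\Ad\lambda)
\qquad(\lambda\in\Lambda(U),\ v\in I).
\end{equation}

\subsubsection{The finite primes}

\begin{proposition}\label{finite}
There is a group $H'$ over $F$, with isomorphisms $H'_{F_w}\simeq H_{F_w}$ that
identify $H'(\bA)$ with $H(\bA)$, such that $\Lambda\subset H'(F)$.
\end{proposition}

\begin{proof}
Choose a faithful representation $H\subset\GL(W)$ over $F$, and let
$A\subset\End(W)$ be the $F$-span of $H(F)$. It is a semisimple algebra, so the
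form $\tr(ab)$ is nondegenerate on it, and $H$ is a closed subvariety of $A$.

Choose a nonempty open $U_0\subset L$ with $U_0U_0\subset U$, and fix a finite
prime $w$. As $\Lambda$ is Zariski dense in $H_{F_w}$, Lemma \ref{dense}(b) gives
elements $\lambda_1,\dots,\lambda_d$ of $\Lambda(U_0)$ that form a basis of
$A\otimes_FF_w$. The matrix $(\tr(\lambda_i\lambda_j))$ has entries in $F$ and is
invertible over $F_w$, hence over $F$. It follows that the $\lambda_i$ form an
$\bA$-basis of $A\otimes_F\bA$, and that
\[
A':=\bigoplus_iF\lambda_i
=\{\,b\in A\otimes_F\bA\mid\tr(b\lambda_j)\in F\text{ for all }j\,\}.
\]
If $\rho(\lambda)$ is close enough to $1$, then all the products
$\lambda\lambda_i\lambda_j$ lie in $\Lambda(U)$, and so $\lambda A'=A'$. By Lemma
\ref{dense}(a), this holds for every $\lambda\in\Lambda$. Hence
$\Lambda=\Lambda\lambda_1\subset A'$. Thus $A'$ is the $F$-span of $\Lambda$. It is
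an $F$-algebra, and $A'\otimes_F\bA=A\otimes_F\bA$.

Define $H'$ to be the Zariski closure of $\Lambda$ in $A'^\times$. By (\ref{zar}),
for every finite prime $w$ the groups $H'_{F_w}$ and $H_{F_w}$ are the same closed
subvariety of $A'\otimes_FF_w=A\otimes_FF_w$. Consequently $H'(\bA)=H(\bA)$ as
topological groups.
\end{proof}

The group $H'$ is simply connected and absolutely almost simple, as this can be
checked over $F_w$. By (\ref{zar}), it and the isomorphisms depend only on
$\Lambda$. Since $\Lambda$ is dense in $H'(\bA)$, it is Zariski dense in $H'_*$.

\subsubsection{The real primes}

\begin{proposition}\label{real}
For every real prime $v$, we have $H'_{\tau v}\approx H_v$. The homomorphism
$\rho$ extends to a surjection $H'_*(\bR)\to L$ with compact kernel, so that
$(H',X')$ is a pair.
\end{proposition}

\begin{proof}
Let $v\in I$, and let $R_v$ be the real adjoint group with
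$R_v(\bR)^+=\Hol(X'_v)^+$. It is isomorphic to $H_v^\ad$, because
$X'_v\approx X_v$. Let $Z$ be the Zariski closure of the image of $\Lambda$ in
$R_v\times H'^{\,\ad}_{\tau v}$. It maps onto both factors. By \eqref{trace} and
Lemma \ref{dense}(b), $\tr\Ad a=\tr\Ad b$ for all points $(a,b)$ of $Z$. The
kernel of either projection is thus a normal subgroup of the other factor on
which $\tr\Ad$ is constant, and so is trivial. Therefore $Z$ is the graph of an
isomorphism $H'^{\,\ad}_{\tau v}\to R_v$. Hence $H'_{\tau v}\approx H_v$, and $\rho$
extends to a surjection $\prod_{v\in I}H'_{\tau v}(\bR)\to L$ with finite kernel.

It remains to show that $H'_u$ is compact for $u\notin\tau I$, since a complex
semisimple group has only one compact form. We first note that $\Lambda$ is dense
in $H'_*(\bR)$. The Lie algebra of its closure is an ideal, by Zariski density.
An element of $T(F)\subset\Lambda$ of infinite order is semisimple, with
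eigenvalues of absolute value $1$ at every real prime, and so generates an
infinite relatively compact subgroup of $H'_*(\bR)$. The ideal therefore has
nonzero projection to every simple factor, and is the whole Lie algebra.

It follows that $\Lambda(U)$ is dense in $H'_u(\bR)$ for $u\notin\tau I$. For
$\lambda\in\Lambda(U)$, the element $\gamma$ in \eqref{fixed} lies in a compact
subgroup of $H_*(\bR)$, and so $|u(\tr\Ad\lambda)|\le\dim H$. Thus $\tr\Ad$ is
bounded on $H'_u(\bR)$. So $H'_u$ contains no nontrivial split torus, and is
compact.
\end{proof}

\subsubsection{Conjugating back}

\begin{proposition}\label{back}
We have $\Lambda=H'(F)$, and there is an $H(\bA)$-equivariant isomorphism of
towers $\tau S(H,X)\simeq S(H',X')$.
\end{proposition}

\begin{proof}
Put $S'=S(H',X')$. As $\Lambda\subset H'(F)$, there is an equivariant map
\[
f\colon\tau S=\Lambda\backslash\bigl(X'\times H(\bA)\bigr)\longrightarrow
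H'(F)\backslash\bigl(X'\times H(\bA)\bigr)=S'.
\]
For small $K$, the induced covering $\tau S_K\to S'_K$ is regular (\ref{borel}),
hence finite \'etale. So we can form the equivariant map
$\tau^{-1}f\colon S\to\tau^{-1}S'$. It makes the component $X\times\{1\}$ of $S$ a
covering of a component $Y''$ of $\tau^{-1}S'$, whose stabilizer $\Lambda''$
contains $H(F)$.

Apply Propositions \ref{domain} and \ref{finite} to $(H',X')$ and $\tau^{-1}$.
Their conclusions hold for every component, since $H(\bA)$ permutes the
components transitively. We find that $Y''$ is simply connected, and that
\[
H(F)\subset\Lambda''\subset H''(F)
\]
for a group $H''$ over $F$ identified with $H$ over each $F_w$. By (\ref{zar}),
such an identification is defined over $F$, and so these inclusions are
equalities. Thus $\tau^{-1}f$ is bijective on the set of components, and it is
bijective on each component. Therefore $f$ is bijective, which means that
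$\Lambda=H'(F)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

Now let $H$ be any simply connected group as in the theorem. It is a product of
groups $\Res_{F_i/F}H_i$ with $H_i$ absolutely almost simple. The $F_i$ are
totally real, because a complex simple group is neither compact nor of hermitian
type.

Let $H_0$ be the product of the factors that are compact at all real primes. It
acts trivially on $X$, its arithmetic subgroups are finite, and its trivial
subgroup is a congruence subgroup. Hence $V$ is also of type $(H/H_0,X)$. Since
$H_{0,\tau v}\approx H_{0,v}$ for all $v$, the theorem for $H/H_0$ gives that for
$H$ on multiplying $H'$ by $H_0$. We may therefore assume that $H_0=1$.

Apply Propositions \ref{finite}--\ref{back} to each $H_i$ over $F_i$, and put
$H'=\prod\Res_{F_i/F}H'_i$. We obtain \eqref{local}, the identification
$H'(\bA)=H(\bA)$, and an equivariant isomorphism $\tau S\simeq S(H',X')$ carrying
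a component $Y$ onto $X'$. Taking quotients by $K$ proves the last assertion of
the theorem. It remains to treat $V=\Gamma\backslash X$ for a general $\Gamma$ as
in (\ref{setup}).

Choose a small $K$ such that $H(F)\cap K$ maps into $\Gamma$. The image has finite
index, so $K$ has only finitely many $\Gamma$-conjugates, and after intersecting
them we may suppose that $\Gamma$ normalizes $K$. The group $\Gamma$ acts on the
tower $S$ by $\gamma[x,a]=[\gamma x,\gamma a\gamma^{-1}]$, and on $H(F)\cap K$ this
agrees with the action of $K$. The group $J=K\Gamma$ of automorphisms of $S$
contains $K$ as a normal subgroup of finite index, and $S_K\to V$ is a finite
\'etale covering with group $J/K$. Hence $J$ acts freely on $\tau S$ with quotient
$\tau V$, and
\[
\tau V=\Gamma'\backslash X',\quad\text{where $\Gamma'$ is the stabilizer of $Y$
in $J$.}
\]

Let $j=k\gamma\in\Gamma'$. Conjugation by $k\gamma$ is an automorphism of $H(\bA)$
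that preserves the stabilizer $H'(F)$ of $Y$. At a finite prime it is given by a
point of the adjoint group, and so by (\ref{zar}) it is given on $H'(F)$ by an
element $\gamma'\in H'^{\,\ad}(F)$. Since $H'(F)$ has dense image in $\Hol(X')^+$,
the automorphism $j$ of $X'$ acts as $\Ad\gamma'$ on the Lie algebra $\fg'$ of
vector fields. A point of $\check X'$ is determined by the vector fields in
$\fg'$ that vanish at it, so $j$ is the restriction to $X'$ of the action of
$\gamma'$ on $\check X'$. In particular $\gamma'$ stabilizes $X'$. By (\ref{hsd}),
and because the compact factors of $H'^{\,\ad}_*(\bR)$ are connected,
$\gamma'\in H'^{\,\ad}(F)^+$.

Thus $\Gamma'$ is a subgroup of $H'^{\,\ad}(F)^+$. It contains the image of
$H'(F)\cap K$ with finite index, so it is arithmetic and its inverse image in
$H'(F)$ is a congruence subgroup. It is torsion-free because it acts freely on
$X'$. The two algebraic structures on $\Gamma'\backslash X'$ agree by
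(\ref{borel}), and so $\tau V$ is of type $(H',X')$.\qed

\begin{remark}
The proof identifies $\pi_1(\tau V)=\Gamma'$: it is a dense subgroup of the
profinite group $J$, which is the congruence completion of both $\Gamma$ and
$\Gamma'$ (cf.\ \cite[1.6]{MS}). It does not express $H'$ as a twist of $H$ by
the Taniyama group. That belongs to Langlands's conjecture, and is not part of
Theorem \ref{main}.
\end{remark}

\section{Examples}

We deduce that conjugation can change the fundamental group, following the
method of \cite[\S2]{MS}. Strong rigidity, in place of super-rigidity, covers
the ball quotients of \cite{St} at the same time.

\subsection{Rigidity}

The strong rigidity theorem \cite{Mo,Pr,Ma} states that an isomorphism between
irreducible lattices in connected adjoint semisimple Lie groups without compact
factors, other than $\mathrm{PSL}_2(\bR)$, extends to an isomorphism of the Lie
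groups.

\begin{proposition}\label{rigid}
Let $V$ and $V'$ be of types $(H,X)$ and $(H',X')$, where $H$ and $H'$ are simply
connected and absolutely almost simple over $F$, and $X$ and $X'$ have dimension
at least $2$. If $\pi_1(V)\approx\pi_1(V')$, then $H'\approx\sigma H$ for some
$\sigma\in\Aut(F)$.
\end{proposition}

\begin{proof}
The isomorphism $\Gamma\to\Gamma'$ of fundamental groups extends to
$\Hol(X)^+\to\Hol(X')^+$. On a simple factor, this gives an isomorphism
$H^\ad_v\to H'^{\,\ad}_u$ carrying $\Gamma$ onto $\Gamma'$. As $\Gamma$ is Zariski
dense in $H^\ad_*$, no two embeddings of $F$ agree on all the traces
$\tr\Ad\gamma$, and so these traces generate $F$. The same holds for $\Gamma'$.
Hence $v(F)=u(F)$, and $v=u\circ\sigma$ for some $\sigma\in\Aut(F)$. By
(\ref{zar}), the isomorphism descends to $\sigma H^\ad\approx H'^{\,\ad}$.
\end{proof}

\subsection{Nonhomeomorphic conjugates}

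\begin{corollary}\label{nonhomeo}
Let $V$ be of type $(H,X)$, with $H$ simply connected and absolutely almost
simple and $\dim X\ge2$. Assume either that $\Aut(F)=1$, or that there are a
prime number $p$ split completely in $F$ and a prime $w_0\mid p$ such that the
$\bQ_p$-group $H_{F_{w_0}}$ is not isomorphic to $H_{F_w}$ for any other
$w\mid p$. If $H_{\tau v}\not\approx H_v$ for some real $v$, then
$\pi_1(\tau V)\not\approx\pi_1(V)$.
\end{corollary}

\begin{proof}
Otherwise the group $H'$ of Theorem \ref{main} is $\sigma H$ for some
$\sigma\in\Aut(F)$. In the second case, regard the primes over $p$ as embeddings
$F\to\bQ_p$. Then \eqref{local} forces $w_0\circ\sigma=w_0$. So $\sigma=1$ in both
cases, and $H_{\tau v}\approx H'_{\tau v}\approx H_v$ for all $v$, a
contradiction.
\end{proof}

The corollary applies to the quaternionic, unitary, and type $D$ groups
constructed in \cite[\S2]{MS}. The varieties have models over number fields
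\cite{Fa}, and so they give varieties over number fields whose fundamental group
depends on the complex embedding.

\begin{example}\label{cubic}
The field $F=\bQ[t]/(t^3-4t+1)$ is totally real and has no nontrivial
automorphism. Let $B$ be a quaternion algebra over $F$ ramified at exactly one
real prime $v$ and one finite prime, and let $H=\SL_1(B)$. A variety $V$ of type
$(H,\Delta^2)$ is a projective surface, and $\pi_1(\tau V)\not\approx\pi_1(V)$
whenever $\tau v\ne v$. By Proposition \ref{rigid}, $\tau V$ determines the group
$H'$. If $\tau$ permutes the three real primes cyclically, then $H'$ is compact at
$\tau v$ and not at $\tau^{-1}v$, which justifies Remark \ref{index}.
\end{example}

\end{document}
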